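# Exact state complexity of multiples of Thue–Morse-type sets in every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Cisternino and Massuir computed the state complexity of the multiples of the Thue–Morse set in bases $2^p$ and conjectured a generalization. We give an exact formula for all multiples of the generalized Thue–Morse sets in every integer base. In prime-power bases we give an exact formula for $mX+r$ whenever $X$ is recognized by a permutation automaton. We settle the conjecture: we determine exactly when it holds, give the correct value in the other cases, and prove a variant that keeps the conjectured formula.

## 1. Background and results

For $Y\subseteq\mathbb N$, let $\mathrm{sc}_b(Y)$ be the number of states of the minimal complete automaton accepting the base-$b$ expansions of the elements of $Y$. Expansions are read most significant digit first, and leading zeros are allowed. Intervals are intervals of integers, and $[P]$ is $1$ if $P$ holds and $0$ otherwise.

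Throughout, $b\ge2$, $m\ge1$, $0\le r<m$, and $k$ is the largest divisor of $m$ coprime to $b$. For $t\ge0$ put
$$g_t=\gcd(m,b^t),\qquad m_t=m/g_t,\qquad h_t=b^t/g_t,$$
and put $h_t=1$ for $t<0$. Then $\gcd(m_t,h_t)=1$ and $m_{t+1}=m_t/\gcd(m_t,b)$. Define
$$N=\min\{t\ge0:m_t=k\},\qquad K=\min\{t\ge0:h_t>m_t-m_{t+1}\}\le N.$$
If $b=q^p$ with $q$ prime and $m=kq^z$, then $N=\lceil z/p\rceil$. Sums written $\sum_{t<T}$ start at $t=0$.

### Known results

Alexeev [1] proved that $\mathrm{sc}_b(m\mathbb N)=m_K+\sum_{t<K}h_t$.

For the Thue–Morse set $\mathcal T$, Charlier, Cisternino and Massuir proved
$$\mathrm{sc}_{2^p}(m\mathcal T+r)=2k+\lceil z/p\rceil,$$
first for $r=0$ in [2] and then for all $r$ in [3].

For $M\ge2$, let $X_{b,c,M,R}$ be the set of integers in whose base-$b$ expansion, without leading zeros, the number of digits $c$ is congruent to $R$ modulo $M$. The last section of [2] conjectures that, for $b=q^p$ and every digit $c$,
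$$\mathrm{sc}_b(mX_{b,c,M,R})=Mk+\lceil z/p\rceil. \tag{C}$$
It also asks about reading the least significant digit first.

Moradi, Rampersad and Shallit [4] study a different operation, the extraction of linear subsequences. To my knowledge, [1] and [3] are the best exact results on $mX+r$ in integer bases, and (C) has remained open.

### New results

Let $\sigma_b$ be the base-$b$ sum of digits.

**Theorem 1 (every base and every multiplier).** Let $X=\{n:\sigma_b(n)\equiv R \pmod M\}$, where $\mu=M/\gcd(M,b-1)\ge2$. Put $u=m_K$, $u'=m_{K+1}$, $h=h_K$, $G=\gcd(h,b^{\mu-1})$, and
$$W=\{w:\max(0,h-u)\le w<\min(h,u),\ G\mid w\},\qquad \theta=[M\nmid Gbu'/u].$$
Let $\alpha_i$ be the number of residue classes modulo $u'$ that contain at least $i$ elements of $W$ and no element of $[h,u)$. Then
$$\mathrm{sc}_b(mX)=Mm_K+\sum_{t<K}h_t+(M-1)\Big(\sum_{j=1}^{\mu-1}(h_{K-j}-1)-|W|+\alpha_1\Big)+\theta\alpha_2 .$$
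If $K=N$, which holds whenever $b^N\le m$ or $b$ is a prime power, this becomes
$$\mathrm{sc}_b(mX)=Mk+\sum_{t<N}h_t+(M-1)\sum_{j=1}^{\mu-1}(h_{N-j}-1).$$

In the excluded case $\mu=1$, the set $X$ is just an arithmetic progression. For $M=2$, the theorem gives $12$ states when $(b,m)=(10,125)$ and $26$ states when $(b,m)=(6,243)$.

Call a nonempty $b$-recognizable set $X$ a *group set* if every digit permutes the states of its minimal automaton. Write $Q$ for the states, $F$ for the final states, $s\cdot w$ for the action of a word, and $x(d)$ for the state reached on the expansion of $d$.

**Theorem 2 (all group sets in prime-power bases).** Let $X$ be a group set. If $\gcd(m,b)=1$, then $\mathrm{sc}_b(mX+r)=|Q|m$.

Otherwise, suppose that $m=kab^{N-1}$ with $a\mid b$ and $a>1$. This is automatic when $b$ is a prime power. Put $h=b/a$ and $\rho=\lfloor r/b^{N-1}\rfloor$. For $0\le i<ka$ and $s\in Q$, put
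$$J_i=\{e:\lfloor ih/k\rfloor\le e<(i+1)h/k\},\qquad \omega(i,s)=(s\cdot e)_{e\in J_i}.$$
Let $P_j$ be the number of distinct words $\omega(i,s)$ with $i\equiv j\pmod k$ and $(i,s)\notin\{\rho\}\times F$. Then
$$\mathrm{sc}_b(mX+r)=|Q|k+|F|N+\sum_{j\in S}(P_j-|Q|),\qquad S=\{\lfloor ek/h\rfloor:0<e<h\}.$$

The sum has fewer than $b$ terms, each bounded independently of $m$.

**Theorem 3 (the conjecture).** Let $b=q^p$ with $q$ prime, $m=kq^z$, and $h=q^{pN-z}$.

**(a)** If $0<c<q$, then $\mathrm{sc}_b(mX_{q,c,M,R}+r)=Mk+\lceil z/p\rceil$.

For $0\le c<b$, put $S_c=\{\lfloor ek/h\rfloor:e\in\{c,c+1\},\ h\nmid e\}$ and $\rho=\lfloor r/b^{N-1}\rfloor$. Let $\epsilon=1$ if $\rho\in S_c$, or if $b=2h$ and $\rho$ is congruent modulo $k$ to an element of $S_c$. Otherwise let $\epsilon=0$.

**(b)** If $c\ne0$, then $\mathrm{sc}_b(mX_{b,c,M,R}+r)=Mk+N+M|S_c|-\epsilon$.

**(c)** If $c=r=0$, then
$$\mathrm{sc}_b(mX_{b,0,M,R})=Mk+N+M|S_0|-\epsilon+1+\max(0,\lfloor\log_bm\rfloor-N).$$

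Consequently, **(C) holds if and only if $c\neq0$ and $p\mid z$.**

The main theorems of [2] and [3] are the case $q=M=2$, $c=1$, $R=0$ of (a). Part (b) also shows that the complexity can depend on $r$. For $X=X_{4,1,2,0}$ we get $\mathrm{sc}_4(6X)=9$ and $\mathrm{sc}_4(6X+1)=8$, whereas (C) predicts $7$ for $6X$.

**Theorem 4 (all group sets in all bases).** Let $X$ be a group set in any base $b$.

**(a)** Put $Z=\mathbb N\setminus\bigcup_{j\ge1}b^jX$ and
$$\eta(h,Y)=\#\{(d\bmod h,\ x(d-1),\ x(d)):d\in Y,\ h\nmid d\}.$$
If $b^N\le m$, then
$$\mathrm{sc}_b(mX)=|Q|(k-h_N+1)+|F|N+\eta(h_N,Z)+\sum_{t<N}\eta(h_t,Z\cap X).$$
In particular, for $k\ge h_N$, the difference $\mathrm{sc}_b(mX)-|Q|k$ depends on $m$ only through $m/k$.

**(b)** For fixed $b$ and $X$, and arbitrary $m$ and $r$, the number $\mathrm{sc}_b(mX+r)$ can be computed in time polynomial in $\log m$.

Section 7 answers the question about the opposite reading direction.

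The product automaton used below is that of [2, 3]. Sorting its states by the length of their shortest accepted word follows Alexeev [1]. The new step is to count nodes in a forest of blocks, which handles several primes and arbitrary permutation actions together.

## 2. A counting formula

Let $X$ be a group set. Its minimal automaton is strongly connected, since it is accessible and the digits act as permutations. Write $\langle v\rangle_t$ for the word of length $t$ and value $v<b^t$. We must count the distinct *residuals*
$$L(n)=\{\langle v\rangle_t:nb^t+v\in mX+r\},\qquad n\in\mathbb N.$$

Long division by $m$ gives an automaton $\mathcal D$ with states $[0,m)\times Q$, final states $\{r\}\times F$, and transitions
$$(i,s)\cdot\langle v\rangle_t=(j,\ s\cdot\langle e\rangle_t)\quad\text{when } ib^t+v=me+j,\ 0\le j<m.$$
The expansion of $n$ leads to $y(n)=(n\bmod m,\ x(\lfloor n/m\rfloor))$, and this state accepts $L(n)$. Every state is some $y(n)$.

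We use the following terms.

- *Cell $d$* is the interval $[md,m(d+1))$.
- The *window* $I_t(n)$ is the interval $[nb^t,(n+1)b^t)$. Its *phase* is $nb^t\bmod m$. Its *cuts* are the integers $d$ with $nb^t<md<(n+1)b^t$.
- The *block* $B_t(n)$ is the word $(y(nb^t+v))_{0\le v<b^t}$. Giving a block is equivalent to giving the phase and the list of values $x(d)$ on the cells met by the window.
- The distinct blocks $B_t(n)$ are the *nodes of level $t$*. The node $B_t(n)$ determines $B_{t+1}(n)$, which is called its *parent*.
- A node is *marked* if it contains a final state.

Let $\delta(n)$ be the least $t$ for which $B_t(n)$ is marked. This is the length of a shortest word in $L(n)$. Put $t_0=\lceil\log_b2m\rceil$ and $T_0=t_0+|Q|$.

**Lemma 5.**

1. $\delta(n)\le T_0$ for all $n$.
2. States $(i,s)$ and $(i,s')$ with $s\ne s'$ accept different languages.
3. $L(n)=L(n')$ if and only if $\delta(n)=\delta(n')$ and $B_t(n)=B_t(n')$ for $t=\delta(n)$.
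4. Distinct nodes with the same parent have different phases. At levels $t\ge N$, the parent map is injective.

*Proof.* (1) The window $I_{t_0}(n)$ contains a whole cell $d$. For every word $w$ of value $e$, the window $I_{t_0+|w|}(n)$ then contains cell $db^{|w|}+e$. Choose $w$ with $|w|<|Q|$ and $x(d)\cdot w\in F$.

(2) The window $I_{t_0}(i)$ contains a cell $d<b^{t_0}$. Put $w_1=\langle d\rangle_{t_0}$. The states $s\cdot w_1$ and $s'\cdot w_1$ are different, so some word $w_2$ distinguishes them. Let $w_1w_2$ have length $t$ and value $e$. Cell $e$ lies in $I_t(i)$. The word $\langle me+r-ib^t\rangle_t$ sends our two states to $(r,s\cdot w_1w_2)$ and $(r,s'\cdot w_1w_2)$, exactly one of which is final.

(3) If $L(n)=L(n')$, they share a shortest word, say of length $t$. Hence $nb^t\equiv n'b^t\pmod m$. Each word of length $t$ therefore sends $y(n)$ and $y(n')$ to equivalent states with the same first coordinate. These states are equal by (2). Conversely, under the stated conditions neither state accepts a word shorter than $t$, and each word of length $t$ sends them to the same state.

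(4) If the phases agree, corresponding letters of the two blocks have the same first coordinate and the same successor under the digit $0$. Since digits permute $Q$, those letters are equal. Finally, the level-$t$ phases of $n$ and $n'$ agree exactly when $m_t\mid n-n'$, and $m_t=m_{t+1}$ for $t\ge N$. ∎

Call a level-$t$ node *exposed* if it equals $B_t(n)$ for some $n$ with $\delta(n)\ge t$. Let $E_t$ count the exposed nodes of level $t$, and let $E_t^*$ count those that are also marked.

By Lemma 5, the integers with $\delta(n)=t$ give exactly $E_t^*$ residuals. Two integers with $\delta\ge N$ have the same residual exactly when their level-$N$ blocks agree. Also $E_{T_0}=E_{T_0}^*$. Thus
$$\mathrm{sc}_b(mX+r)=E_T+\sum_{t<T}E_t^*\qquad\text{for }T=N\text{ and for }T=T_0. \tag{1}$$

Call a node *simple* if its window has no cut, so that it lies in one cell. Describe it by its phase $v$ and the state $s$ of that cell.

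**Lemma 6.** The simple nodes of level $t$ are exactly the pairs $(v,s)$ with $g_t\mid v$, $0\le v\le m-b^t$ and $s\in Q$. If $t\le N$, all of them are exposed.

*Proof.* The conditions are clearly necessary. Given such a $v$, choose $i\in[0,m)$ and $e$ with $ib^t=me+v$. The node $B_t(md+i)$ is $(v,\ x(d)\cdot\langle e\rangle_t)$, and its second entry ranges over $Q$ as $d$ varies.

We prove exposure by induction, the case $t=0$ being trivial. Let $1\le t\le N$. Since $\gcd(m,bg_{t-1})=g_t$, the congruence
$$v+me\equiv0\pmod{bg_{t-1}}$$
has $g_t/g_{t-1}\ge2$ solutions $e\in[0,b)$. For each solution, put $v_e=(v+me)/b$ and choose $s_e$ with $s_e\cdot e=s$. Then $(v_e,s_e)$ is a simple child of $(v,s)$.

The intervals $[v_e,v_e+b^{t-1})$ are pairwise disjoint, because $b^t\le m$. A child can be marked only if its interval contains $r$. So some child is unmarked. That child is exposed by induction, and hence so is its parent. ∎

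## 3. Proof of Theorem 1

Here $Q=\mathbb Z/M\mathbb Z$, $F=\{R\}$, $x(d)=\sigma_b(d)\bmod M$ and $r=0$. If $\nu(d)$ is the number of trailing zeros of $d\ge1$, then
$$x(d)-x(d-1)=1-(b-1)\nu(d).$$
This increment determines, and is determined by, $\nu(d)\bmod\mu$. We call that residue the *type* of $d$.

Since $bX\subseteq X$, parents of marked nodes are marked. So every unmarked node is exposed, and a node of positive level is exposed exactly when it has an unmarked child. Therefore
$$D_t:=E_t-E_t^*-E_{t+1}$$
is the number of unmarked level-$t$ nodes minus the number of their parents. As $E_0=Mm$, formula (1) gives
$$\mathrm{sc}_b(mX)=Mm-\sum_{t<N}D_t. \tag{2}$$

Fix $t<N$. Define $u,u',h,G,W,\theta$ as in the theorem, with $t$ in place of $K$.

**Step 1: nodes that share a parent.** Call a node *plain* if all its cuts have type $\mu-1$.

Suppose that $B_t(n)\ne B_t(n')$ have the same parent. Then $\Delta=(n'-n)b^{t+1}/m$ is an integer, and $b\nmid\Delta$ by Lemma 5(4). If $d$ is a cut of $I_t(n)$, then $bd$ is a cut of $I_{t+1}(n)$. The corresponding cut of $I_{t+1}(n')$ is $bd+\Delta$, which has type $0$. Hence $\nu(d)+1\equiv0\pmod\mu$.

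By symmetry, both nodes are plain. Every other node is an only child and contributes nothing to $D_t$.

**Step 2: the plain nodes.** The cuts of a window are consecutive integers, and the cuts of a plain node are divisible by $b$. So a plain node has at most one cut. Let $d$ be that cut if it exists, and let $d=\lceil nb^t/m\rceil$ otherwise. Put
$$w=ud-nh,\qquad\text{so that}\qquad md-nb^t=g_tw.$$

If there is no cut, then either $h\le w<u$, or $w=0$ and $h\le u$.

If there is exactly one cut, then $0<w<h$ and $h-u\le w\le u$. Moreover $G\mid w$, because $b^{\mu-1}\mid d$. Here $h>1$, so $G>1$. Since $G$ is coprime to $u$, we have $w\ne u$.

Thus $w\in W\cup[h,u)$ in all cases. Every such $w$ occurs. If $w=0$ or $w\ge h$, solve $ud\equiv w\pmod h$ with $d$ large. If $0<w\in W$, solve
$$ub^{\mu-1}d'\equiv w\pmod h$$
with $d'$ large and $b\nmid d'$, and take $d=b^{\mu-1}d'$. We can require $b\nmid d'$ because $b\nmid h$: indeed, $u$ is coprime to $h$ and, as $t<N$, shares a prime with $b$.

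Adding a constant to the second coordinates commutes with the transitions of $\mathcal D$. Hence each $w$ gives exactly $M$ plain nodes.

- If $w\in[h,u)$, the window contains no multiple of $m$, so none of the $M$ nodes is marked.
- If $w\in W$, its only multiple of $m$ is $md$, so exactly the node with $x(d)=R$ is marked.

The number of unmarked plain nodes is therefore
$$M\max(0,u-h)+(M-1)|W|. \tag{3}$$

**Step 3: their parents.** All cuts in the parent of a plain node have type $0$. That parent is therefore determined by its phase and the state of its first cell. Its phase is $-bg_tw\bmod m$, which determines, and is determined by, $w\bmod u'$. So each residue class modulo $u'$ has at most $M$ such parents, and the $M$ nodes with a fixed $w$ have distinct parents.

For $w\in W$, the first cell of the parent is $bd-\lceil bw/u\rceil$, and its state is $x(d)-\lceil bw/u\rceil$. The unmarked nodes with parameter $w$ thus give every first state except $R-\lceil bw/u\rceil$.

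Successive elements of $W$ in one class modulo $u'$ differ by $Gu'$, because $\gcd(G,u')=1$. Their omitted states differ by the integer $Gbu'/u$. So the number of parents of unmarked plain nodes in a given class is:

- $M$, if the class meets $[h,u)$;
- otherwise $0$, $M-1$ or $M-1+\theta$, according as the class contains no element, one element, or at least two elements of $W$.

**Step 4: summation.** Suppose first that $t<K$. Then $h\le u-u'$, so every class meets $[h,u)$. Also $|W|=h/G=h_{t-\mu+1}$, as one sees by comparing exponents of primes. By (3),
$$D_t=M(u-h-u')+(M-1)h_{t-\mu+1}=\Phi(t)-\Phi(t+1),$$
where
$$\Phi(t)=Mm_t+\sum_{i<t}h_i+(M-1)\sum_{j=1}^{\mu-1}(h_{t-j}-1).$$
Since $\Phi(0)=Mm$, formula (2) becomes
$$\mathrm{sc}_b(mX)=\Phi(K)-\sum_{K\le t<N}D_t.$$

If $K=N$, the sum is empty. The quantities in the theorem then satisfy $u'=u$, $\alpha_1=|W|$ and $\alpha_2=0$, so both stated formulas follow.

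Now let $K<N$. At $t=K$ we have $u-h<u'$, so the elements of $[h,u)$ lie in distinct classes. By (3) and Step 3,
$$D_K=(M-1)(|W|-\alpha_1)-\theta\alpha_2.$$

Moreover $h_K>m_K-m_{K+1}\ge m_K/2\ge1$. The coprime integers $h_K$ and $m_K$ thus each share a prime with $b$. So $b$ is not a prime power, and $b\ge6$. For $t>K$ we get
$$b^t/m=h_t/m_t\ge b\,h_K/m_K>3.$$
At the levels $K<t<N$, both $W$ and $[h,u)$ are therefore empty, and $D_t=0$. This proves the general formula. It also shows that $K<N$ is impossible if $b$ is a prime power or $b^N\le m$. ∎

## 4. Proof of Theorem 2

If $\gcd(m,b)=1$, then $N=0$ and (1) gives $E_0=|Q|m$.

Otherwise, $b^t\mid m$ for $t<N$. All nodes at those levels are simple, hence exposed. At each such level, exactly one phase $v$ satisfies $v\le r<v+b^t$. Thus $E_t^*=|F|$.

The nodes of level $N-1$ are $(ib^{N-1},s)$, with $0\le i<ka$ and $s\in Q$. Such a node is marked exactly when $(i,s)\in\{\rho\}\times F$.

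If its window lies in cell $d$, the parent's window meets exactly the cells $bd+e$ with $e\in J_i$, because $b^N/m=h/k$. The parent's phase corresponds bijectively to $i\bmod k$. So the parent is described by $(i\bmod k,\ \omega(i,s))$, and (1) gives
$$\mathrm{sc}_b(mX+r)=|F|N+\sum_{j=0}^{k-1}P_j. \tag{4}$$

We have $J_{i+k}=J_i+h$, and
$$\{e-1,e\}\subseteq J_i\iff i<ek/h<i+1. \tag{5}$$
Hence, for $j\in[0,k)\setminus S$, all the $J_i$ with $i\equiv j\pmod k$ are singletons. Since $a\ge2$, one such $i$ differs from $\rho$, and it supplies all $|Q|$ words of length one. So $P_j=|Q|$ for these $j$, and the theorem follows. ∎

## 5. Proof of Theorem 3

We use automata with $Q=\mathbb Z/M\mathbb Z$, $F=\{R\}$ and $s\cdot e=s+f(e)$, where some digit has $f(e)=1$. They are strongly connected, and their states are pairwise inequivalent. If $z=0$, parts (a) and (b) follow from the first assertion of Theorem 2. If $z>0$, we use (4) with $a=b/h$.

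**(a)** Let $f(e)$ count the digits $c$ of $e$ in base $q$. Since $h$ is a power of $q$ and $c\ne0$, we have $f(\ell h+e)=f(\ell)+f(e)$ for $0\le e<h$. Also $J_j\subseteq[0,h)$ for $j<k$. Hence
$$\omega(j+k\ell,s)=\omega(j,s+f(\ell)).$$
Each of the $a\ge2$ indices in a class modulo $k$ thus supplies the same $M$ words. So $P_j=M$ for every $j$.

**(b)** Let $f(e)=[e=c]$. By (5), the word $\omega(i,s)$ is nonconstant exactly when $i\in S_c$. With $\ell=\lfloor c/h\rfloor$ we have $S_c\subseteq[\ell k,(\ell+1)k)$, so the elements of $S_c$ are distinct modulo $k$.

A class that misses $S_c$ supplies $M$ constant words. A class that meets $S_c$ supplies $M$ nonconstant words from one index, and the same $M$ constant words from each of its other $a-1$ indices. The total is $Mk+M|S_c|$.

Excluding the pair $(\rho,R)$ removes a word exactly when no other index in its class supplies that word. This happens when $\rho\in S_c$, or when $a=2$ and the class of $\rho$ meets $S_c$. So exactly $\epsilon$ words are removed.

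**(c)** For $d\ge1$, let $x(d)$ be the number of zeros of $d$ modulo $M$. Build $\mathcal D$ using $f(e)=[e=0]$. On positive integers, $x$ is onto $Q$ and satisfies $x(bd+e)=x(d)\cdot e$. Sections 2 and 4 and the count in (b) therefore apply unchanged to the integers $n\ge m$. These give $Mk+N+M|S_0|-\epsilon$ residuals, namely the languages of the states of $\mathcal D$. Call these residuals *old*.

It remains to examine $n<m$. All residuals are nonempty, so integers with equal residuals are congruent modulo $k$.

The residual $L(0)$ is unchanged by reading $0$. If a state $(i,s)$ accepted it, then $k\mid i$. The words $0^N$ and $0^{N+1}$ would lead to equivalent states $(0,s')$ and $(0,s'+1)$, contradicting Lemma 5(2). So $L(0)$ is new.

For $0<n<m$, let $j$ be maximal with $nb^j<m$. The windows $I_t(n)$ with $t<j$ lie in $(0,m)$, and $I_j(n)\subseteq(0,2m)$. If $m\in I_j(n)$, then $b^j\nmid m$, so $j\ge N$. There are three cases.

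*Case 1: $m\notin I_j(n)$.* Neither $L(n)$ nor the language of the state $(n,-j)$ contains a word of length at most $j$. The window $I_{j+1}(n)$ lies in $[m,bm)$. Hence each word $\langle v\rangle_{j+1}$ sends $(n,-j)$ to $y(nb^{j+1}+v)$. This state therefore accepts $L(n)$, which is old.

*Case 2: $m\in I_j(n)$ and $j=N$.* Here $h\ge2$ and $b\ge2h\ge h+2$. We have
$$I_N(n+k)=I_N(n)+mh\subseteq(mh,m(h+2))\subseteq(0,mb).$$
Thus the state $(n+k,1-N)$ accepts no word shorter than $N$, and neither does $L(n)$ contain one. The word $\langle v\rangle_N$ sends this state to $(n''\bmod m,0)$, where $n''=nb^N+v$.

If $n''\ge m$, that state is $y(n'')$. If $n''<m$, it accepts $L(n'')$ by Case 1 with $j=0$. So $L(n)$ is old.

*Case 3: $m\in I_j(n)$ and $j>N$.* Suppose that $L(n)=L(n')$ with $n'\ge m$. Since $k\mid n'-n$, the number $\Delta=(n'-n)b^j/m$ is a positive multiple of $b$.

The window $I_{j+1}(n)$ contains $bm-1$ and $bm$. Their translates by $mb\Delta$ must have the same respective residuals. Lemma 5(2) gives
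$$x(b-1)=x(b\Delta+b-1),\qquad x(b)=x(b\Delta+b).$$
These equations say that $x(\Delta)=x(\Delta+1)=0$. But $b\mid\Delta$ implies $x(\Delta+1)=x(\Delta)-1$. So $L(n)$ is new.

Case 3 consists exactly of the integers $\lfloor m/b^j\rfloor$ with $N<j\le\lfloor\log_bm\rfloor$. These integers and $0$ are distinct and smaller than $k$, so their residuals are distinct. This proves (c).

Finally, if $p\mid z$, then $h=1$, $S_c=\emptyset$ and $\epsilon=0$. If $p\nmid z$, then $S_c\neq\emptyset$ and $M|S_c|-\epsilon\ge1$. Together with (b) and (c), this proves the assertion about (C). ∎

## 6. Proof of Theorem 4

**(a)** Let $t\le N$. Since $b^t\le m$, a window contains at most one multiple of $m$. By Lemma 6, simple nodes contribute $|F|$ to each $E_t^*$ and $|Q|(k-h_N+1)$ to $E_N$.

Every other node has exactly one cut $d$. An integer $d$ is a cut of some level-$t$ window exactly when $h_t\nmid d$. Its position $md\bmod b^t$ in the window corresponds bijectively to $d\bmod h_t$. These nodes therefore correspond to the triples
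$$(d\bmod h_t,\ x(d-1),\ x(d)),\qquad h_t\nmid d,$$
and such a node is marked exactly when $d\in X$.

Let $d$ be the cut of $I_t(n)$. For $1\le j\le t$, the window $I_{t-j}(n)$ contains $md'$ exactly when $d=b^jd'$. Also $b^t\nmid d$. Hence $\delta(n)\ge t$ exactly when $d\in Z$. The nonsimple nodes thus contribute $\eta(h_t,Z)$ to $E_t$ and $\eta(h_t,Z\cap X)$ to $E_t^*$. Now apply (1).

**(b)** Use (1) with $T=\min(N,T_0)=O(\log 2m)$. It suffices to compute $E_t$ and $E_t^*$ for each $t\le T$.

Write $nb^t=md+v$ with $0\le v<m$. The window $I_t(n)$ meets cells $d,\dots,d+\ell$, where
$$\ell=\lfloor(v+b^t-1)/m\rfloor\le2b^{|Q|+1}.$$
The window $I_{t-i}(n)$ meets cells $\lfloor d/b^i\rfloor,\dots,\lfloor(d+\ell)/b^i\rfloor$. Let $j\le t$ be minimal such that $B_{t-j}(n)$ is simple. Put $e=d\bmod b^j$ and $s=x(\lfloor d/b^j\rfloor)$. Then
$$e+\ell<b^j,\qquad\text{and either } j=0 \text{ or } (e\bmod b^{j-1})+\ell\ge b^{j-1}.$$
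Call a tuple $(\ell,j,e,s)$ satisfying these constraints a *signature*. For given $\ell$ and $j\ge1$ there are at most $b\ell$ choices of $e$. So there are $O(t+1)$ signatures, and we can list them.

The phases $v\in[0,m)$ that occur with a given signature are exactly those satisfying
$$\lfloor(v+b^t-1)/m\rfloor=\ell,\qquad v+me\equiv0\pmod{b^jg_{t-j}}. \tag{6}$$
These conditions are necessary, since $(v+me)/b^j$ is the phase of $B_{t-j}(n)$. Conversely, they imply $v+me+b^t\le mb^j$. By Lemma 6, the pair $((v+me)/b^j,s)$ is then a simple node of level $t-j$, and it gives the required phase and signature at level $t$.

The signature determines the list of cell states
$$s\cdot\langle e\rangle_j,\ \dots,\ s\cdot\langle e+\ell\rangle_j.$$
For $0\le i\le j$, the node $B_{t-i}(n)$ is marked exactly when some $\kappa$ with $\lfloor e/b^i\rfloor\le\kappa\le\lfloor(e+\ell)/b^i\rfloor$ satisfies
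$$s\cdot\langle\kappa\rangle_{j-i}\in F,\qquad v+me\le b^i(m\kappa+r)<v+me+b^t. \tag{7}$$
The simple node at level $t-j$ is exposed by Lemma 6. So a level-$t$ node is exposed exactly when it arises from a signature and a phase for which levels $t-j,\dots,t-1$ are all unmarked.

Over all signatures, (6) and (7) involve $O((t+1)^2)$ interval conditions on $v$. Split $[0,m)$ at their endpoints. Fix one piece and one of the $O(t+1)$ lists of cell states. The phases in this piece that give exposed nodes with this list form a known union of $O(t+1)$ residue classes from (6). The same holds for exposed marked nodes.

The moduli $b^jg_{t-j}$ form a divisibility chain, so any two of these classes are nested or disjoint. Discard the redundant classes, and count the members of each remaining class in the piece by integer division. Summing over pieces and lists gives $E_t$ and $E_t^*$. All integers involved have $O(\log 2m)$ bits. ∎

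## 7. Least significant digit first

**Proposition 7.** Let $b=q^p$ with $q$ prime, $m=kq^z$ and $0<c<q$. The minimal complete automaton reading the zero-padded base-$b$ expansions of $mX_{q,c,M,R}+r$ least significant digit first has
$$Mk+\lceil z/p\rceil+[z>0]$$
states.

*Proof.* Write $X_R=X_{q,c,M,R}$, and let $f$ count the digits $c$ in base $q$. The states correspond to the distinct sets
$$Y_{t,v}=\{n:b^tn+v\in mX_R+r\},\qquad 0\le v<b^t.$$

For $t<N$, the only nonempty such set is $m_tX_R+\lfloor r/b^t\rfloor$. For $t\ge N$, the nonempty ones have $v=(me+r)\bmod b^t$ with $0\le e<h_t$, and then
$$Y_{t,v}=kX_{R-f(e)}+j,\qquad j=\lfloor(me+r)/b^t\rfloor\in[0,k).$$

For large $t$, the integers $e$ giving a prescribed $j$ include an interval $[iq^M,(i+1)q^M)$. On this interval $f$ takes every value modulo $M$. Hence all $Mk$ sets $kX_{R'}+j$ occur. They are nonempty and pairwise disjoint.

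Each $X_{R'}$ meets every residue class modulo $q$. So the largest power of $q$ dividing all differences of elements is $1$ for these $Mk$ sets, and is $q^{z-pt}>1$ for the set at level $t<N$. There are thus exactly $Mk+N$ nonempty sets. The empty set occurs exactly when $z>0$. ∎
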